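\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{introthm}{Theorem}
\renewcommand{\theintrothm}{\Alph{introthm}}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{prop}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[subsection]{Remark}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Hilb}{Hilb}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\adj}{adj}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\HC}{\mathrm{H}}
\newcommand{\calO}{\mathscr{O}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cc}{\mathfrak{c}}
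\newcommand{\eps}{\varepsilon}
\newcommand{\ra}{\longrightarrow}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bm}{\mathbf{m}}
\newcommand{\ba}{\mathbf{a}}

\title{The space of extremal curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We compare H\o nsen's space of CM-curves with the Hilbert scheme in arbitrary degree and genus. We show that the extremal curves in $\PP^3$ are compactified by a smooth projective component of the space of CM-curves, which Fitting ideals identify with a component of the Hilbert scheme. Twisted cubics and elliptic quartics are special cases. In characteristic zero no other component of non-planar curves admits this identification. We also determine all smooth spaces of CM-curves in $\PP^n$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The aim of this article is to decide which components of the Hilbert scheme of space curves are described by the Fitting images of CM-curves, and which spaces of CM-curves are smooth.

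A CM-curve is a Cohen-Macaulay scheme $X$ of pure dimension one with a finite morphism $i\colon X\ra\PP^n$ that is a closed immersion over the complement of a finite set. H\o nsen \cite{Honsen} introduced these curves as an alternative to subschemes with embedded points. Those with Hilbert polynomial $dt+1-g$ form a proper algebraic space $\CM^{d,g}_{\PP^n}$ \cite{Honsen,Heinrich}. It shares the open locus of embedded curves with the Hilbert scheme $\Hilb^{d,g}_{\PP^n}$, so each component of that locus has two compactifications.

Heinrich, Skjelnes and Stevens \cite{HSS} proved that $\CM^{3,0}_{\PP^3}$ is smooth, irreducible and projective, and that the assignment
\[
\phi\colon (X,i)\longmapsto V\bigl(\Fitt^0(i_*\calO_X)\bigr)
\]
is an isomorphism onto the twisted cubic component of Piene and Schlessinger \cite{PS}. They stated the analogue for two skew lines, and regarded these two cases as exceptional. For elliptic quartics they expected a morphism from the main component of the Hilbert scheme to the space of CM-curves.

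We show that their theorem has a version for every degree and genus. The role of twisted cubics is taken by the \emph{extremal curves} of Martin-Deschamps and Perrin \cite{MDP}, the non-planar curves with the largest possible cohomology. We work over an algebraically closed field $k$, and irreducible components carry their reduced structure. Let $d\geq2$ and put
\[
\delta=\tfrac12(d-1)(d-2)-g .
\]
Non-planar embedded curves in $\PP^3$ exist exactly when $\delta\geq\max(1,d-2)$, see \cite[\S2]{HLS}. Our first result (Theorem \ref{main} and Corollary \ref{whole}) holds in any characteristic.

\begin{introthm}
Let $\delta\geq\max(1,d-2)$, and let $\E\subseteq\CM^{d,g}_{\PP^3}$ and $\HC\subseteq\Hilb^{d,g}_{\PP^3}$ be the closures of the locus of extremal curves. Then $\E$ is a smooth projective irreducible component, and
\[
\phi\colon \E\ra\HC
\]
is an isomorphism. The component $\E$ is the only one if and only if $d=2$ or $(d,g)$ is $(3,0)$, $(3,-1)$ or $(4,1)$.
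\end{introthm}

In the last three cases $\E=\CM^{d,g}_{\PP^3}$ as schemes. The case $(3,0)$ is the theorem of \cite{HSS}. The case $(4,1)$ shows that the expected morphism for elliptic quartics exists and is an isomorphism. The next result (Theorem \ref{converse}) says that there are no further cases.

\begin{introthm}
Let $V$ be a component of the locus of embedded curves in $\PP^3$, with $\delta\geq1$. Assume that $k$ has characteristic zero, or that the general curve in $V$ has embedding dimension at most two outside a finite set. Then $\phi$ defines a morphism from the closure of $V$ in $\CM^{d,g}_{\PP^3}$ to the Hilbert scheme if and only if $V$ is the extremal component.
\end{introthm}

For smooth connected curves we prove more. Apart from plane curves, twisted cubics and elliptic quartics, the identity of $V$ does not extend to such a morphism by any construction (Proposition \ref{trisecant}). Finally we settle the smoothness of the whole space (Theorem \ref{classification}).

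\begin{introthm}
Let $n\geq2$ and $\delta\geq0$. The space $\CM^{d,g}_{\PP^n}$ is smooth if and only if $\delta\leq2$, or $d=2$ and $\operatorname{char}k\neq2$. When smooth it is irreducible.
\end{introthm}

The graded ring of an extremal CM-curve has two generators over the coordinate ring of a plane. This gives a normal form with free coefficients, and hence smoothness. Both the normal form and the flatness of the Fitting image extend computations made in \cite{HSS} for cubics. A Koszul complex then recovers the curve from its Fitting image, also infinitesimally, so we need no information about the singularities of $\HC$. For plane CM-curves we use the duality of de Jong and van Straten \cite{JS}, as is done in \cite{HSS}. Theorem B is proved by degenerating to monomial curves.

The smoothness of $\HC$ is part of our conclusion. It was known for twisted cubics \cite{PS}, elliptic quartics \cite{AV,GLS} and skew lines \cite{CCN}. Nagel, Notari and Spreafico \cite{NNS} studied curves of degree two, and found the non-reducedness in characteristic two that reappears in Theorem C. Fitting ideals were used by Freiermuth and Trautmann \cite{FT} to compare stable sheaves with twisted cubics.

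We do not prove Theorem B in positive characteristic without the condition on the embedding dimension. Nor do we decide irreducibility of $\CM^{d,g}_{\PP^3}$ for $3\leq\delta\leq d-3$, where it contains no embedded curves.

\section{Extremal CM-curves}

In this section we define a closed subspace $\E$ of $\CM=\CM^{d,g}_{\PP^n}$, for $n\geq2$, and show that it is smooth and irreducible.

\subsection{Families}
A family of CM-curves over $S$ is a finite morphism $X_S\ra\PP^n_S$, with $X_S$ flat over $S$, whose geometric fibers are CM-curves. The proper algebraic space $\CM$ represents isomorphism classes of such families. The letter $A$ denotes a local artinian $k$-algebra with residue field $k$, and $X$ denotes the closed fiber of a family $X_A$.

\subsection{The graded ring}
For a CM-curve $X$ put $R=\bigoplus_{t\in\ZZ}H^0(X,\calO_X(t))$. Choose a linear form $w$ whose zero scheme $\Gamma\subset X$ is finite and embedded by $i$, and a linear form $y$ without zeros on $\Gamma$. Then $(y:w)\colon X\ra\PP^1$ is finite and flat, so
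\[
R\cong\bigoplus_{j=1}^d k[y,w](-e_j),\qquad \sum_j e_j=d-1+g=\binom d2-\delta .
\]
Put $M=R/(y,w)R$ and $e=\max e_j$. We have $H^1(X,\calO_X(t))\neq0$ exactly for $t\leq e-2$. For embedded curves the $e_j$ form the spectrum studied by Schlesinger \cite{Schl}, and the following property is familiar.

\begin{lemma}\label{gaps}
For a general linear form $x$ the map $x\colon M_t\ra M_{t+1}$ is non-zero for $0\leq t<e$. Consequently $\delta\geq\binom{d-e}{2}$, and $\delta=0$ if and only if $e=d-1$.
\end{lemma}

\begin{proof}
Division by $y^t$ identifies $(R/wR)_t$ with a subspace $F_t$ of $H^0(\calO_\Gamma)$, and $M_t=F_t/F_{t-1}$. Let $t\geq0$ and suppose that all linear forms kill $M_t$. Then $F_t$ is stable under all functions $x/y$. These generate the algebra $H^0(\calO_\Gamma)$, and $1\in F_t$. Thus $F_t$ is everything, and $t\geq e$. This proves the first assertion. It follows that $0,1,\dots,e$ all occur among the $e_j$. The remaining $e_j$ are at most $e$, and the formula for $\sum e_j$ gives the rest.
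\end{proof}

\begin{defn}
A CM-curve with $\delta\geq1$ is \emph{extremal} if $H^1(X,\calO_X(d-4))\neq0$.
\end{defn}

This means that $e=d-2$. The numbers $e_j$ are then $0,1,\dots,d-2$ and
\[
b=d-1-\delta .
\]
By Lemma \ref{gaps} every CM-curve with $\delta\geq1$ is extremal if $\delta\leq2$ or $d=2$. We write $\Lambda=k[x,y,w]$.

\begin{lemma}\label{resolution}
If $X$ is extremal and $x$ is general, there is an exact sequence
\[
0\ra\Lambda(-b-1)\oplus\Lambda(-b-\delta)\ra\Lambda\oplus\Lambda(-b)\xrightarrow{(1,u)}R\ra0 .
\]
\end{lemma}

\begin{proof}
The subspace $xM$ is non-zero in the degrees $1,\dots,d-2$. Hence $R$ is generated over $\Lambda$ by $1$ and an element $u$ of degree $b$. As $R$ has depth two, the module of relations is free of rank two. Its degrees are read off from the Hilbert series of $R$, which is $(1+T^b-T^{b+1}-T^{d-1})/(1-T)^3$.
\end{proof}

\subsection{Matrix data}\label{data}
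Let $x,y,w,z_1,\dots,z_{n-2}$ be coordinates on $\PP^n$, and let $b,r_1,r_2$ be any integers. A \emph{matrix datum} of type $(b,r_1,r_2)$ consists of the following forms in $x,y,w$, where forms of negative degree are zero:
\begin{enumerate}
\item forms $s_1,s_2$ of degrees $r_1,r_2$;
\item a $2\times2$ matrix $N$ with $\deg N_{jl}=b-r_j+r_l$;
\item forms $\alpha_j$ of degree $1$ and $\beta_j$ of degree $1-b$, for $1\leq j\leq n-2$.
\end{enumerate}
With a variable $u$ of degree $b$ it defines a graded ring and elements of degree one,
\begin{equation}\label{normal}
R=\Lambda[u]\big/\bigl((s_1,s_2)(u-N),\ \det(u-N)\bigr),\qquad z_j=\alpha_j+\beta_ju .
\end{equation}
Write $(f_1,f_2)=-(s_1,s_2)N$ and $Q=f_1s_2-f_2s_1$. Modulo $\det(u-N)$ we have $u(u-N)=(u-N)\adj N$. So the $\Lambda$-span of the two elements $f_j+s_ju$ is an ideal of $\Lambda[u]/(\det(u-N))$. Therefore $R$ is the $\Lambda$-module with generators $1,u$ and presentation matrix
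$\left(\begin{smallmatrix}f_1&f_2\\ s_1&s_2\end{smallmatrix}\right)$. The quotient of $R$ by the image of the coordinate ring of $\PP^n$ is
\begin{equation}\label{rao}
\bigl(\Lambda/(s_1,s_2,\beta_1,\dots,\beta_{n-2})\bigr)(-b).
\end{equation}

We call the datum \emph{admissible} if $Q\neq0$ and the forms in \eqref{rao} have finitely many common zeros in $\PP^2$. The admissible data of a given type form an open subset of an affine space. Over it the presentation matrix is injective on every fiber. Thus \eqref{normal} defines a family of CM-curves, and the graded pieces of $R$ are the direct images of the sheaves $\calO_X(t)$. They are locally free and commute with base change.

\begin{prop}\label{normalform}
Let $X_A$ be a family such that $H^0(\calO_{X_A}(t))\ra H^0(\calO_X(t))$ is surjective for all $t$. Assume that $R$ is generated over $\Lambda$ by $1$ and an element of degree $b$, with relations in degrees $b+r_1$ and $b+r_2$. Then $X_A$ is given by an admissible datum of type $(b,r_1,r_2)$ with coefficients in $A$.
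\end{prop}

\begin{proof}
By cohomology and base change the graded ring $R_A$ of $X_A$ is flat over $A$ and reduces to $R$. So the resolution of $R$ lifts. We get generators $1,u$ over $\Lambda_A=\Lambda\otimes A$, and a basis of the relations, which we write as a row $\kappa=(f_1,f_2)+u(s_1,s_2)$. The determinant $Q$ is a non-zero divisor.

Write $u^2=\mu u+\nu$ with homogeneous $\mu,\nu\in\Lambda_A$. The relations form an ideal in $\Lambda_A[u]/(u^2-\mu u-\nu)$, so $u\kappa=\kappa N'$ for some matrix $N'$. After inverting $Q$ the row $\kappa$ is a basis of this algebra. Hence $N'$ has trace $\mu$ and determinant $-\nu$. Comparing coefficients of $u$ gives
\[
(f_1,f_2)+\mu(s_1,s_2)=(s_1,s_2)N'.
\]
With $N=\mu-N'$ we obtain $\kappa=(s_1,s_2)(u-N)$ and $\det(u-N)=u^2-\mu u-\nu$. Finally we express each $z_j$ in the generators $1,u$.
\end{proof}

\subsection{The scheme structure}
Let $\delta\geq1$. The extremal CM-curves form a closed subset of $\CM$, on which every $h^1(\calO_X(t))$ is constant. Let $\E\subseteq\CM$ be the subfunctor of families for which the first direct image of $\calO_X(t)$ is locally free of this rank, for all $t$.

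These direct images commute with base change, and only finitely many $t$ impose a condition, because the $e_j$ are bounded. So $\E$ is a locally closed subspace. Its underlying set is closed, and thus $\E$ is a closed subspace. A deformation $X_A$ of an extremal curve belongs to $\E$ exactly when all sections of all $\calO_X(t)$ lift. By Lemma \ref{resolution} it is enough that $u$ lifts.

\begin{prop}\label{Esmooth}
The space $\E$ is non-empty, smooth and irreducible.
\end{prop}

\begin{proof}
Admissible data of type $(d-1-\delta,1,\delta)$ define families in $\E$. They exist: take $s_1=x$, $s_2=y^\delta$, $N_{12}=w^{d-2}$, and let the other entries of $N$ be zero. By Lemma \ref{resolution} and Proposition \ref{normalform} every point of $\E$ comes from such a datum after a change of coordinates. This proves irreducibility.

The same results show that every $A$-valued point of $\E$ comes from a datum over $A$. Its coefficients lift along any surjection $A'\ra A$. So $\E$ is smooth.
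\end{proof}

\begin{prop}\label{small}
Let $\delta\geq1$.
\begin{enumerate}
\item The spaces $\E$ and $\CM$ have the same points if and only if $\delta\leq2$ or $d=2$.
\item If $\delta\leq2$, or if $d=2$ and $\operatorname{char}k\neq2$, then $\E=\CM$.
\item If $d=2$, $\delta\geq3$ and $\operatorname{char}k=2$, then $\CM$ is nowhere reduced.
\end{enumerate}
\end{prop}

\begin{proof}
One direction of (1) was noted above. For $d,\delta\geq3$ consider the free $k[y,w]$-submodule of $\Lambda[y^{-1}]/(x^d)$ with basis
\[
1,\ x,\ \dots,\ x^{d-3},\ x^{d-2}/y,\ x^{d-1}/y^{\delta-1}.
\]
It is a $\Lambda$-subalgebra. It defines a CM-curve with the given $d$ and $\delta$ and with $e=d-3$, which is not extremal.

For (2) we must lift $u$ to any deformation $X_A$. If $\delta\leq2$, then $b\geq d-3$, so $H^1(\calO_X(b))=0$ and $u$ lifts. If $d=2$ and $2$ is invertible, the trace of the double cover $X_A\ra\PP^1_A$ splits $\calO_{X_A}$ into two line bundles on $\PP^1_A$. Then all sections lift.

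In (3) we have $b\leq-2$. For degree reasons only the entry $N_{12}$ can be non-zero, so $\calO_X=\calO_{\PP^1}\oplus\calO_{\PP^1}(-b)u$ with $u^2=0$. Let $\eta$ be a cocycle on the standard cover of $\PP^1$ with non-zero class in $H^1(\calO_{\PP^1}(b))$. In characteristic two $(u+\eps\eta)^2=0$, where $\eps^2=0$. We can therefore glue the trivial deformations over the two charts by $u\mapsto u+\eps\eta$.

The obstruction to lifting a section $\alpha+\beta u$ of $\calO_X(t)$ is $\beta\eta\in H^1(\calO_{\PP^1}(t))$. So the coordinates lift, but $u$ does not. This gives a tangent vector to $\CM$ that is not tangent to $\E=\CM_{\mathrm{red}}$.
\end{proof}

\section{Double points and Fitting ideals}

In this section we show that $\phi$ behaves well for all CM-curves in $\PP^3$ that have a plane projection without triple points.

\begin{defn}
A point $q\in\PP^3\setminus i(X)$ is a \emph{good center} for $X$ if the fibers of the projection $X\ra\PP^2$ from $q$ have length at most two. Let $\CM^\circ\subseteq\CM^{d,g}_{\PP^3}$ be the locus of curves having a good center.
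\end{defn}

By semicontinuity the condition is open in the pair $(X,q)$. So $\CM^\circ$ is open, and a general point is a good center for a given $X$ in $\CM^\circ$. Lemma \ref{resolution} shows that $\E\subseteq\CM^\circ$.

\subsection{The local situation}
Let $X_A$ be a family whose closed fiber has the good center $x=y=w=0$. Let $O$ be the local ring of $\PP^2_A$ at a closed point of the image, and $B$ the stalk of the direct image of $\calO_{X_A}$. After dehomogenizing, $B$ is an algebra over $O[z]$.

As an $O$-module $B$ is generated by $1$ and an element $u$. Since $B$ is flat over $A$ with Cohen-Macaulay fiber, the relations have a basis $\kappa_j=f_j+s_ju$, $j=1,2$, and $Q=f_1s_2-f_2s_1$ is a non-zero divisor. In $B$ write $u^2=\mu u+\nu$ and $z=\alpha+\beta u$. Put $\zeta=z-\alpha$ and
\[
\bv=(s_1,s_2,\beta)\in O^3,\qquad \bm=(-f_1,-f_2,\zeta)\in(O\oplus Oz)^3 .
\]
Then $B$ is the $O$-module with generators $1,z,u$ and the three independent relations
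\begin{equation}\label{uvm}
u\bv=\bm .
\end{equation}
Let $H_j(\bv)$ be the Koszul homology of $\bv$. The cokernel of $O[z]\ra B$ is $H_0(\bv)$, which therefore has finite length. As $O$ has depth two, $H_2(\bv)=H_3(\bv)=0$. We put $\calO_W=O[z]/\Fitt^0_{O[z]}(B)$, and use the cross product
\[
\bv\times\bm=(s_2\zeta+\beta f_2,\ -s_1\zeta-\beta f_1,\ Q).
\]

\begin{lemma}\label{koszul}
There is an exact sequence of $O$-modules
\[
0\ra O\xrightarrow{\ \bv\ }O^3\xrightarrow{\bv\times\bm}O\oplus Oz\ra\calO_W\ra0 .
\]
The map $\calO_W\ra B$ has kernel $H_1(\bv)$ and cokernel $H_0(\bv)$.
\end{lemma}

\begin{proof}
Over $O[z]$ the module $B$ is presented by
\[
\begin{pmatrix}f_1&f_2&\zeta&-\beta\nu\\ s_1&s_2&-\beta&\zeta-\beta\mu\end{pmatrix}.
\]
For a relation $\kappa=f+su$ put $[\kappa]=s\zeta+\beta f$. The product $u\kappa=\nu s+(f+\mu s)u$ is again a relation, so $[u\kappa]$ is an $O$-linear combination of $[\kappa_1]$ and $[\kappa_2]$. Up to sign the six maximal minors are
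\[
Q,\qquad[\kappa_j],\qquad[u\kappa_j]-\mu[\kappa_j],\qquad\Phi=\zeta^2-\beta\mu\zeta-\beta^2\nu .
\]
Moreover $\zeta[\kappa]\equiv\beta[u\kappa]$ modulo $\Phi$, and $\zeta Q=f_1[\kappa_2]-f_2[\kappa_1]$. So the image of the Fitting ideal in $O[z]/(\Phi)=O\oplus Oz$ is spanned over $O$ by the entries of $\bv\times\bm$.

By \eqref{uvm} the map $\ba\mapsto\ba\cdot\bm$ identifies the module of Koszul cycles $\{\ba\in O^3\mid\ba\cdot\bv=0\}$ with the kernel of $O\oplus Oz\ra B$. Since $(\ba\times\bv)\cdot\bm=\ba\cdot(\bv\times\bm)$, it identifies the Koszul boundaries with the image of the Fitting ideal. The assertions now follow from $H_2(\bv)=H_3(\bv)=0$.
\end{proof}

\begin{prop}\label{mono}
The Fitting ideal defines a morphism $\phi\colon\CM^\circ\ra\Hilb^{d,g}_{\PP^3}$. It is injective on $A$-valued points for every $A$.
\end{prop}

\begin{proof}
Fitting ideals commute with base change, and the sequence of Lemma \ref{koszul} is exact both over $A$ and over $k$. Hence $\calO_W$ is flat over $A$. By the local criterion the Fitting image of the universal family is flat over $\CM^\circ$.

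The Koszul complex of three elements in a ring of dimension two has Euler characteristic zero when its homology has finite length. So the kernel and the cokernel of $\calO_W\ra B$ have equal lengths, and $W$ has the Hilbert polynomial of $X$.

Suppose that $X_A$ and $X'_A$ have the same Fitting image $W$. Choose a common good center, and mark the local data of $X'_A$ by primes. Over the punctured spectrum $U$ of $O$ both $B$ and $B'$ agree with $\calO_W$. They have depth one, so they are subalgebras of $\Gamma(U,\calO_W)$. It suffices to show that these subalgebras are equal.

The entries of $\bv\times\bm$ and of $\bv'\times\bm'$ generate the same submodule of $O\oplus Oz$. As $O$ is local, $\bv'\times\bm'=T(\bv\times\bm)$ for some $T\in\GL_3(O)$. Let $G$ be the inverse transpose of $T$. Then
\[
\bv'\times\bm'=\det(T)\,(G\bv)\times(G\bm).
\]
Both $\bv'$ and $G\bv$ generate the relations among the entries of this vector. So $\bv'=\lambda G\bv$ for a unit $\lambda$, and
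\[
\bv'\times\bigl(\bm'-\lambda^{-1}\det(T)G\bm\bigr)=0 .
\]
Since $H_2(\bv')=0$, the second factor equals $c\bv'$ for some $c\in O\oplus Oz$. By \eqref{uvm} we get
\[
u'\bv'=\bigl(\lambda^{-2}\det(T)\,u+c\bigr)\bv'
\]
over $U$, where the entries of $\bv'$ generate the unit ideal. Thus $u'\in B$. By symmetry $B=B'$.
\end{proof}

\section{Singular subschemes of plane curves}

We describe plane CM-curves by their conductors, and use the description to finish the classification of the smooth spaces.

\subsection{The conductor}\label{conductor}
Let $X\ra\PP^2_S$ be a family of CM-curves. Locally $i_*\calO_X$ has a square presentation matrix. Its determinant defines a flat family $D$ of plane curves of degree $d$, and $i_*\calO_X/\calO_D$ is flat of length $\delta$. The conductor $\cc=\mathscr{H}\!om(i_*\calO_X,\calO_D)$ is the ideal of a subscheme $Z\subset D$, also flat of length $\delta$.

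We use the following result of \cite[Propositions 1.7 and 1.8]{JS}, see also \cite[\S3]{HSS}. Dualizing into $\calO_D$ is an involution on flat fractional ideals with maximal Cohen-Macaulay fibers, and it commutes with base change. The dual of such an ideal $\cc$ is a ring if and only if every local homomorphism $\cc\ra\calO_D$ has image in $\cc$. This is the ring condition (R.C.). Thus plane CM-curves correspond to flat pairs $Z\subset D$ satisfying (R.C.), and we have a morphism
\[
\pi\colon\CM^{d,g}_{\PP^2}\ra\Hilb^\delta_{\PP^2},\qquad X\longmapsto Z .
\]
Its target is smooth and irreducible \cite{Fogarty}. Over $k$ we have $i_*\omega_X=\cc(d-3)$. By Serre duality, a plane CM-curve with $\delta\geq1$ is extremal if and only if $Z$ lies on a line.

\subsection{The rank condition}\label{rank}
We recall the translation of (R.C.) into Catanese's rank condition \cite{Catanese,JS}. Locally the ideal $I_Z$ of $Z$ in the plane is generated by the maximal minors of a $\rho\times(\rho+1)$ Hilbert-Burch matrix. The equation $Q$ of $D$ is the determinant of a square matrix $P$ obtained by adding a row.

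The rows of $P$ are the relations of $\cc$. So $\Hom(\cc,\calO_D)$ is the kernel of $P$ over $\calO_D$. This kernel is the image of $\adj P$, and is isomorphic to the cokernel of $P$. Hence (R.C.) says that all $\rho\times\rho$ minors of $P$ lie in $I_Z$. This has three consequences.
\begin{enumerate}
\item If $Q\in I_Z^2$, then (R.C.) holds, since the added row can be taken with entries in $I_Z$. The converse is true if $Z$ is a local complete intersection, since then we can take $\rho=1$.
\item If $I_Z=\m^2$ and $Q\in\m^3$ for the ideal $\m$ of a point, then (R.C.) holds. Here $\rho=2$, and $P$ can be taken with entries in $\m$.
\item For a plane CM-curve, $\Fitt^1(i_*\calO_X)=I_Z$.
\end{enumerate}

\begin{prop}\label{singular}
If $d\geq3$ and $\delta\geq3$, then $\CM^{d,g}_{\PP^2}$ is singular.
\end{prop}

\begin{proof}
The fiber of $\pi$ over a reduced scheme $Z$ is the linear system of curves of degree $d$ singular along $Z$. Expanding in powers of $x$, we see that $j$ points on the line $x=0$ impose
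\[
\gamma_j=\min(2j,d+1)+\min(j,d)
\]
conditions. A further point off the line imposes three more, as it already does so on the multiples of $x^2$. So a general $Z$ imposes at least $\gamma_{\delta-1}+3$ conditions.

We choose a scheme $Z_0$ supported on $x=0$. If $2\delta\geq d+2$, let it consist of $\delta$ distinct points. It imposes $\gamma_\delta\leq\gamma_{\delta-1}+2$ conditions. If $2\delta\leq d+1$, then $d\geq5$ and $\gamma_{\delta-1}+3=3\delta$. In this case let $Z_0$ consist of a point with ideal $\m^2$ and $\delta-3$ reduced points. By \ref{rank} its fiber contains all curves that have a triple point at the first point and are singular at the others. These are at most $3\delta-3$ conditions.

In both cases the fiber of $\pi$ has larger dimension at $X_0=(Z_0\subset V(x^d))$ than the general fiber, which may be empty. So $\pi$ is not smooth at $X_0$.

We claim that the differential of $\pi$ at $X_0$ is surjective. By \ref{rank}(1) it is enough to show that $x^d\in I^2$ for the ideal $I$ of any first order deformation of $Z_0$. At a reduced point $I$ contains an element $x-\eps a$, and $x^3=(x-\eps a)^2(x+2\eps a)$. At the non-reduced point every homomorphism $\m^2\ra\calO/\m^2$ has image in $\m/\m^2$. So $I$ contains $\m^3$ and an element $x^2+\eps l$ with $l\in\m$. Then
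\[
x^5=x^3(x^2+\eps l)-\eps lx^3\in I^2,
\]
because $\eps\m^4=\eps I^2$. This proves the claim. If $X_0$ were a smooth point, $\pi$ would therefore be smooth at $X_0$.
\end{proof}

\begin{thm}\label{classification}
Let $n\geq2$, $d\geq2$ and $\delta\geq0$. Then $\CM^{d,g}_{\PP^n}$ is smooth if and only if $\delta\leq2$, or $d=2$ and $\operatorname{char}k\neq2$. In these cases it is irreducible.
\end{thm}

\begin{proof}
If $\delta=0$, Lemma \ref{gaps} gives $R=\Lambda/(Q)$. The generator $1$ lifts to every deformation. So all deformations are obtained by varying $Q$ and the linear forms $z_j\in\Lambda$, and the space is smooth and irreducible. It is the Hilbert scheme of plane curves, cf.\ \cite{Heinrich}. The other cases with $\delta\leq2$ or $d=2$ follow from Propositions \ref{Esmooth} and \ref{small}.

Let $d,\delta\geq3$. The curves whose projection by $(x:y:w)$ is defined and is a CM-curve form an open subspace of $\CM^{d,g}_{\PP^n}$. Projection retracts it onto $\CM^{d,g}_{\PP^2}$. A retract of a smooth space is smooth, by the infinitesimal lifting criterion. So Proposition \ref{singular} shows that $\CM^{d,g}_{\PP^n}$ is singular.
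\end{proof}

\section{The space of extremal curves}

This section contains the comparison with the Hilbert scheme. From now on $n=3$.

\subsection{The extremal component}\label{mdp}
Assume that $\delta\geq1$ and that $a=\delta-d+2\geq0$. We recall the following results of Martin-Deschamps and Perrin \cite{MDP}, in the form given for arbitrary characteristic in \cite[\S2]{HLS}.

For an embedded curve $C$ of degree $d$ and genus $g$, the function $h^1(\mathscr I_C(t))$ is bounded by the Hilbert function of $\bigl(k[y,w]/(y^{\delta},w^a)\bigr)(a-1)$. The curves attaining this bound for all $t$ are called extremal. They form an irreducible component of the locus of embedded curves, and all the functions $h^j(\mathscr I_C(t))$ are constant on it. We let $\HC$ be its closure in the Hilbert scheme.

\begin{thm}\label{main}
Let $\delta\geq\max(1,d-2)$. The space $\E$ is a smooth projective scheme and an irreducible component of $\CM^{d,g}_{\PP^3}$. Its embedded members are the extremal curves of \ref{mdp}, and the Fitting ideal gives an isomorphism $\phi\colon\E\ra\HC$.
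\end{thm}

\begin{proof}
We have $1-b=a\geq0$. Taking $\beta=w^a$ in the datum from the proof of Proposition \ref{Esmooth}, we get an embedded member of $\E$. For any embedded member, the module \eqref{rao} is $\bigoplus_tH^1(\mathscr I_C(t))$. It has finite length, so it is zero if $a=0$, and otherwise it is a complete intersection of type $(1,\delta,a)$ generated in degree $1-a$. Thus $C$ is extremal in the sense of \ref{mdp}. Conversely all those curves belong to $\E$, since they have the same value of $h^1(\calO_C(d-4))$.

The embedded curves are open in $\CM^{d,g}_{\PP^3}$, and $\E$ is closed, smooth and irreducible. So $\E$ is the closure of the locus of extremal curves, and is a component. By Proposition \ref{mono} the morphism $\phi$ is defined on $\E$ and is injective on points and tangent vectors. As $\E$ is proper, $\phi$ is a closed immersion on $\E$. In particular $\E$ is a projective scheme. The image is reduced and has the extremal curves as a dense subset, so it equals $\HC$.
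\end{proof}

\begin{cor}\label{whole}
Let $\delta\geq\max(1,d-2)$. Then $\CM^{d,g}_{\PP^3}$ is irreducible if and only if $d=2$ or $(d,g)$ is $(3,0)$, $(3,-1)$ or $(4,1)$. In these cases $\phi\colon\CM^{d,g}_{\PP^3}\ra\HC$ is an isomorphism of smooth projective schemes, except when $d=2$, $g\leq-3$ and $\operatorname{char}k=2$.
\end{cor}

\begin{proof}
Apply Theorem \ref{main} and Proposition \ref{small}. For $d\geq3$ the three pairs are the solutions of $d-2\leq\delta\leq2$.
\end{proof}

\begin{rem}
For $(d,g)=(4,1)$ the scheme $\HC$ is the $16$-dimensional component of elliptic quartics studied in \cite{AV}. It thus represents the functor of CM-curves with Hilbert polynomial $4t$, in every characteristic. For $(3,-1)$ the general member of $\HC$ is the disjoint union of a conic and a line.
\end{rem}

For all other smooth space curves a trisecant line obstructs the comparison.

\begin{prop}\label{trisecant}
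Let $C\subset\PP^3$ be a smooth connected non-planar curve that is neither a twisted cubic nor an elliptic quartic. Let $K$ be the closure of its $\GL_4$-orbit in $\CM^{d,g}_{\PP^3}$. No morphism $\psi\colon K\ra\Hilb^{d,g}_{\PP^3}$ is the identity on the orbit.
\end{prop}

\begin{proof}
Some line $L$ meets $C$ in a scheme of length at least three. Otherwise projection from a point of $C$ would embed $C$ as a plane curve of degree $d-1$. Then $g=\frac12(d-2)(d-3)$, and Castelnuovo's bound $g\leq\frac14(d-2)^2$ leaves only the two excluded cases.

Take $p\in C\setminus L$. The plane spanned by $p$ and $L$ meets $C$ in a finite scheme. So for general $q_0\in L$ the line $pq_0$ meets $C$ only in the reduced point $p$, and projection from $q_0$ is birational on $C$.

Fix a plane $\Pi=\{z=0\}$ not containing $q_0$. For $q$ near $q_0$, projection from $q$ to $\Pi$ gives a CM-curve $X_q$. It lies in $K$, being the limit of $C$ under the one-parameter group that fixes $q$ and every point of $\Pi$.

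Suppose that $\psi$ exists. It agrees with $\phi$ on $K\cap\CM^\circ$. A general $q$ is a good center for $C$ \cite[IV.3.10]{Hartshorne}. Then $\calO_{X_q}$ locally has two generators and is killed by $z$, so $\psi(X_q)\subset V(z^2)$. This is a closed condition, and so it holds for $q_0$. But the one-parameter group for $q_0$ preserves $L$. So the limit $\psi(X_{q_0})$ meets $L$ in length at least three, whereas $V(z^2)$ meets $L$ in length two.
\end{proof}

\section{The other components}

In this section $V$ is an irreducible component of the locus of embedded curves, with $\delta\geq1$, and $K$ is its closure in $\CM^{d,g}_{\PP^3}$. Then $K$ is a component, and is stable under $\GL_4$. In the two lemmas \emph{we assume that $\phi$ defines a morphism $K\ra\Hilb^{d,g}_{\PP^3}$}. If $X\in K$ has schematic image $D$, the equality of Hilbert polynomials gives
\begin{equation}\label{balance}
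\operatorname{length}\bigl(\mathscr I_D/\Fitt^0(i_*\calO_X)\bigr)=\operatorname{length}(i_*\calO_X/\calO_D).\tag{$*$}
\end{equation}

\subsection{Projectable curves}\label{projectable}
Call $X$ \emph{projectable} if its projection from some point is a plane CM-curve. This is an open condition. It holds for an embedded curve of embedding dimension at most two outside a finite set. Indeed, choose a general point on each component. The fibers of a general projection through these points are then single reduced points.

\begin{lemma}\label{planarcase}
If $K$ contains a projectable curve, then $K=\E$.
\end{lemma}

\begin{proof}
Let $\Pi$ be the plane $z=0$. The conductor schemes of the members of $K$ with image in $\Pi$ form a closed $\GL_3$-stable subset $\mathscr Z\subseteq\Hilb^\delta_\Pi$. For such a member we have
\[
\Fitt^0_{\PP^3}(i_*\calO_X)=\sum_{j\geq0}z^j\Fitt^j_\Pi(i_*\calO_X).
\]
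By \ref{rank}(3) the term $j=1$ already contributes $\delta$ to the left side of \eqref{balance}. So $\Fitt^2_\Pi$ is the unit ideal, and $i_*\calO_X$ locally has two generators. By the duality in \ref{rank} so has $\cc$. Since $Q\in I_Z^2$ for a $2\times2$ presentation with entries in $I_Z$, the ideal $I_Z$ locally has two generators as well. Thus every member of $\mathscr Z$ is a local complete intersection.

Choose a projectable $X\in K$ lying on no other component, and coordinates in which it projects to a CM-curve in $\Pi$. The projection is the limit of $X$ under scaling $z$, so its conductor scheme $Z$ belongs to $\mathscr Z$. We may assume that $w$ has no zero on $Z$. The reverse lexicographic initial ideal of $Z$ is then generated by monomials in $x,y$ \cite[Theorem 15.13]{Eisenbud}. It defines a member of $\mathscr Z$, so it has two generators. Hence $Z$ is a global complete intersection.

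The matrix $P$ of \ref{rank} is now a global $2\times2$ matrix, so the graded ring of $X$ has two generators over $\Lambda$. By Proposition \ref{normalform} the curve $X$ is given by a matrix datum, and $Z=V(s_1,s_2)$ by \ref{rank}(3). The admissible data of this type give an irreducible family through $X$, which therefore lies in $K$. Projecting its members, we find that $\mathscr Z$ contains a general complete intersection of type $(r_1,r_2)$. Hence it contains all of them, and their limits.

Suppose that $r_1,r_2\geq2$. As $\Hilb^4_\Pi$ is irreducible, the scheme $V(x^2,xy,y^3)$ is a limit of intersections of two conics. Multiply the conics by general forms of degrees $r_1-2$ and $r_2-2$. In the limit we get a member of $\mathscr Z$ that is not a local complete intersection, a contradiction. So $Z$ lies on a line, and $X$ is extremal by \ref{conductor}. As $X$ was general, $K\subseteq\E$, and hence $K=\E$.
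\end{proof}

\begin{lemma}\label{thick}
In characteristic zero, $K$ contains a projectable curve.
\end{lemma}

\begin{proof}
\emph{Step 1: a monomial curve.} Take $C\in V$, and let $W$ be defined by its generic initial ideal for the lexicographic order with $z>x>y>w$. It is fixed by the Borel subgroup \cite[Theorem 15.20]{Eisenbud}. The intersection of the ideal of $C$ with $k[x,y,w]$ is unmixed of height one, hence principal. By the elimination property, the ideal $J$ of $W$ in the chart $w=1$ satisfies
\begin{equation}\label{principal}
J\cap k[x,y]=(x^m)
\end{equation}
for some $m$.

The fiber of $\phi\colon K\ra\Hilb^{d,g}_{\PP^3}$ over $W$ is non-empty and proper, so it contains a Borel-fixed point $X$. The image of $X$ is supported on the line $z=x=0$, and its ideal $I$ is generated by monomials in $z,x$. The curve $X$ is embedded away from $x=y=z=0$. In the chart $w=1$ its coordinate ring $B$ lies between $k[x,y,z]/I$ and the localization at $y$. By torus invariance $B$ has a $k[y]$-basis
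\[
e_{ij}=z^ix^jy^{-c(i,j)},\qquad z^ix^j\notin I,
\]
with $c(i,j)\geq0$ and $c(0,0)=0$. Both $I$ and $B$ are stable under the derivations $z\partial_x$, $z\partial_y$ and $x\partial_y$, and $J=\Fitt^0(B)$.

\emph{Step 2: the exponents.} The $k[x,y]$-module $B/zB$ is the direct sum of the span $B_0$ of the $e_{0j}$ and a module of finite length. Its Fitting ideal is $(x^m)$, by \eqref{principal}. The Fitting ideal of $B_0$ is the power of $x$ given by its rank. So this rank is $m$, and the summand of finite length is zero. That is, $c(i,j)=c(j)$ does not depend on $i$.

As $B$ is a ring, $c(j+j')\geq c(j)+c(j')$ for $j+j'<m$. Applying $x\partial_y$ shows that $c(j+1)>c(j)$ whenever $c(j)>0$ and $j+1<m$.

Let $h(j)$ be the least $i$ with $z^ix^j\in I$, and let $l$ be the least $j$ with $zx^j\in I$. Applying $z\partial_x$ to $x^m$ gives $l<m$, so $h(l)=1$. If $l=0$, then $X$ has planar image and we are done. Assume that $l\geq1$. Applying $z\partial_y$ to $e_{0j}$ gives $c(j)=0$ for $j<l$. Applying $z\partial_x$ to $e_{0l}$ then gives $c(l)=0$. So the right side of \eqref{balance} is $\sum_{j<m}c(j)$.

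For $j<m$ let $\epsilon(j)$ be the least exponent with $z^{h(j)}x^jy^{\epsilon(j)}\in J$. The left side of \eqref{balance} is at least $\sum_{j<m}\epsilon(j)$. We claim that
\begin{equation}\label{estimate}
\epsilon(j)\geq c(m-1-j)\quad\text{for all }j<m,\qquad\text{and}\qquad\epsilon(l)\geq c(m-1).
\end{equation}

\emph{Step 3: the minors.} The module $B$ is presented by the relations expressing $ze_{ij}$ and $xe_{ij}$ in the basis. View these as the edges of a graph, joining $(i,j)$ to $(i+1,j)$ and to $(i,j+1)$. All pairs whose monomial lies in $I$ are identified with a single root. After scaling rows and columns by Laurent monomials, the presentation matrix is the incidence matrix of the graph without the row of the root. So its non-zero maximal minors correspond to spanning trees.

In a spanning tree every vertex other than the root takes one step towards the root. Up to sign the minor is the product of the weights of these steps. A step increasing $i$ has weight $z$, and a step increasing $j$ has weight $x$. A step decreasing $i$ has weight $1$, and a step from $(i,j)$ to $(i,j-1)$ has weight $y^{c(j)-c(j-1)}$.

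Take a tree whose minor divides $z^{h(j)}x^jy^{\epsilon(j)}$. The path from $(0,0)$ reaches the root at a pair $(i',j')$ with $i'\leq h(j)$ and $j'\leq j$. But $i'\geq h(j')\geq h(j)$. So this path contains all steps of weight $z$, and never decreases $i$. In particular exactly one vertex $(0,p)$ of the row $i=0$ takes a step of weight $z$.

Two neighbours cannot step towards each other. So the vertices $(0,0),\dots,(0,p-1)$ take steps of weight $x$. Also there is an $r$ with $p\leq r<m$ such that the vertices $(0,p+1),\dots,(0,r)$ step backwards, while $(0,r+1),\dots,(0,m-1)$ take steps of weight $x$. Hence $p+m-1-r\leq j$, and
\[
\epsilon(j)\geq c(r)-c(p)\geq c(r-p)\geq c(m-1-j).
\]
If $j=l$, then $i'=1$, which forces $j'=l$. So the path also contains all steps of weight $x$. Then $r=m-1$ and $p\leq l$, whence $c(p)=0$. This proves \eqref{estimate}.

\emph{Step 4: conclusion.} If $c$ is not identically zero, then $c(m-1)>c(m-1-l)$, and \eqref{estimate} contradicts \eqref{balance}. So $X$ is the embedded curve with ideal $I$. It is arithmetically Cohen-Macaulay, hence a smooth point of the Hilbert scheme \cite{Ellingsrud}, and $V$ is the only component through it. The usual distraction, replacing each generator $z^ix^j$ by
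\[
\prod_{0\leq\nu<i}(z-\nu\tau y)\prod_{0\leq\nu<j}(x-\nu\tau y),
\]
deforms $X$ to a reduced union of lines. This curve lies in $V$ and is projectable.
\end{proof}

\begin{thm}\label{converse}
Assume that $k$ has characteristic zero, or that the general curve in $V$ has embedding dimension at most two outside a finite set. The following are equivalent.
\begin{enumerate}
\item The Fitting ideal defines a morphism $K\ra\Hilb^{d,g}_{\PP^3}$.
\item The Fitting ideal defines an isomorphism of $K$ with a component of $\Hilb^{d,g}_{\PP^3}$.
\item $V$ is the component of extremal curves.
\end{enumerate}
\end{thm}

\begin{proof}
Theorem \ref{main} shows that (3) implies (2), which implies (1). Assume (1). By \ref{projectable} or Lemma \ref{thick} the component $K$ contains a projectable curve, and Lemma \ref{planarcase} gives $K=\E$.
\end{proof}

\end{document}
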